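# Exact neutrino oscillations with spin flip in constant and linearly growing torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quantum field theoretical oscillation formulae for Dirac neutrinos in a homogeneous torsion background, for arbitrary direction of the momentum and with spin-flip transitions included exactly. The time component and the spatial part of the axial torsion may each be constant or proportional to time. The Dirac equation is mapped to a rotation in six dimensions, which we solve by quadratures in terms of an elementary function or a confluent Heun function. For a linear sweep of the whole torsion four-vector, the late-time conversion and the CP asymmetry are obtained in closed form, and they differ for spacelike and timelike slopes. We also prove that a strong time component freezes flavor, whereas a strong spatial torsion does not: it removes the transverse momentum from the oscillation formulae.

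## I. INTRODUCTION

In the Einstein–Cartan extension of general relativity the connection has an antisymmetric part, the torsion. Its axial component $T^\mu$ couples to the spin of Dirac fields [1]. Neutrinos are natural probes of this coupling, since flavor oscillations accumulate very small energy differences. The effect was first studied in quantum mechanics [2].

Capolupo, De Maria, Monda, Quaranta and Serao [4] treated the problem in the field theory of mixing [3]. They considered a constant spatial torsion parallel to the momentum, and a constant $T^0$ together with a spatial torsion linear in time. In the second case they neglected spin-flip transitions and left them for future work. The recent accounts [5] keep this approximation.

Related results are known for axial backgrounds in general. The spectrum in a constant background is given in Ref. [6], and helicity conversion in constant torsion is discussed in Ref. [7]. A linearly varying time component, which conserves helicity, was solved in Ref. [8]. Flavor oscillations in constant axial fields due to matter are treated in Ref. [9].

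In this paper we remove both the restriction on the direction of the momentum and the neglect of spin flip. We allow $T^0$ and $\vec T$ each to be constant or proportional to $t$, which includes the constant and the linear backgrounds of Ref. [4]. For all four combinations we obtain the exact propagator between any two times, Eq. (8), and the exact oscillation formulae, Eqs. (13) and (14). For a linear sweep these reduce at late times to Eqs. (21) and (22). The exact treatment also corrects two statements of Refs. [4,5], on the spin-dependent effective masses and on the inhibition of oscillations by a large spatial torsion.

Our method draws on multistate Landau–Zener theory. When all components of $T^\mu$ are linear in time, the Dirac Hamiltonian coincides with the four-state model of Sinitsyn [10], whose asymptotic transition probabilities are known [10,11]. When $T^0$ is constant, it is a Landau–Zener grid of the kind studied in Ref. [12]. Such probabilities do not determine flavor oscillations, which require interfering amplitudes for different masses at finite times. We obtain these amplitudes through the isomorphism $SU(4)\simeq\mathrm{Spin}(6)$; changes of representation have been used for other driven systems in Ref. [13]. In six dimensions Sinitsyn's model becomes a bow-tie model, for which Ostrovsky, Nakamura and Demkov developed a contour-integral method [14]. We extend that method to the mixed constant and linear cases and use it to solve the initial value problem. To our knowledge this reduction, and the resulting oscillation formulae, are new.

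The paper is organized as follows. In Section II we solve the Dirac equation with torsion, and in Section III we express the flavor charges through this solution. Section IV contains the oscillation formulae and Section V the CP asymmetry. Section VI gives the conclusions. Three technical derivations are collected in the appendices.

## II. SPACETIME TORSION AND THE DIRAC PROPAGATOR

### A. Dirac equation and its six-component form

As in Ref. [4], we neglect curvature and treat torsion as an external field, so that

$$
i\gamma^\mu\partial_\mu\psi=m\psi-\tfrac32T_\mu\gamma^\mu\gamma^5\psi .\tag{1}
$$

We take $T^\mu$ homogeneous, with $\vec T$ along the third axis, and write $b_0=-\frac32T^0$ and $b=\frac32T^3$. A rotation about this axis brings any momentum to the form $\vec p=(p_\perp,0,p_\parallel)$, with $p_\perp\ge0$.

Let $\rho_k$ and $\sigma_k$ be Pauli matrices acting on chirality and spin, with $\gamma^5=\rho_3$. The five matrices

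$$
\alpha_k=\rho_3\sigma_k\quad(k=1,2,3),\qquad \alpha_4=\gamma^0=\rho_1,\qquad\alpha_5=\rho_2
$$

anticommute and square to one. The Hamiltonian of the mode $\vec p$ is

$$
H=H^0+B,\qquad H^0=p_\perp\alpha_1+p_\parallel\alpha_3+m\alpha_4,\qquad B=b_0\rho_3+b\,\sigma_3 .\tag{2}
$$

Its propagator $S(t,t_0)$ belongs to $SU(4)$, because $H$ is traceless. The term $p_\perp\alpha_1$ flips the spin along the torsion axis.

Define $M^\tau=CM^TC^{-1}$, with $C=\rho_1\sigma_2$. This operation reverses products, fixes every $\alpha_A$, and changes the sign of $\rho_3$ and $\sigma_3$. Hence $H^\tau=H^0-B$. For constant $M_0$, the matrix $M=SM_0S^\tau$ therefore obeys

$$
\dot M=-i\{H^0,M\}-i[B,M].
$$

This equation preserves the real span of the six matrices $E_0=1$ and $E_A=-i\alpha_A$, $A=1,\dots,5$. Writing $M=\sum_{A=0}^5x_AE_A$, one finds

$$
\begin{aligned}
\dot x_0&=-2(p_\perp x_1+p_\parallel x_3+mx_4), &\dot x_3&=2p_\parallel x_0,\\
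\dot x_1&=2p_\perp x_0-2b\,x_2, &\dot x_2&=2b\,x_1,\\
\dot x_4&=2m\,x_0-2b_0x_5, &\dot x_5&=2b_0x_4 .
\end{aligned}\tag{3}
$$

The propagator $R(t,t_0)$ of Eq. (3) is a real rotation. It determines $S$ up to a sign, which is fixed by continuity (Appendix A). Since $R(t,t_0)=R(t,0)R(t_0,0)^T$, it is enough to compute $R(t,0)$.

### B. Exact solution

From now on, unless stated otherwise, $b$ is either constant or equal to $at$, and $b_0$ is either constant or equal to $a_0t$. For a constant component we set the corresponding slope to zero.

We split the coordinates into two groups, $x=(y,z)$. The group $y$ contains $x_0$, together with $x_2$ if $b$ is constant and $x_5$ if $b_0$ is constant. The group $z$ contains the rest. Equation (3) then reads

$$
\dot y=-2G^Tz,\qquad \dot z=2Gy+2tJz ,\tag{4}
$$

with constant matrices $G$ and $J$. In terms of the unit vectors $e_A$, one has $Ge_0=p_\perp e_1+p_\parallel e_3+me_4$, and:

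- for constant $b$, $Ge_2=-be_1$; for $b=at$, $Je_1=ae_2$ and $Je_2=-ae_1$;
- for constant $b_0$, $Ge_5=-b_0e_4$; for $b_0=a_0t$, $Je_4=a_0e_5$ and $Je_5=-a_0e_4$.

The matrix $J$ vanishes on the remaining unit vectors.

For a complex variable $w$, set $D(w)=(1-wJ)^{-1}$ and $W(w)=G^TD(w)G$. With rows and columns labelled $0,2,5$,

$$
W(w)=\begin{pmatrix}
p_\parallel^2+\dfrac{p_\perp^2}{1+a^2w^2}+\dfrac{m^2}{1+a_0^2w^2}&-p_\perp b&-mb_0\\[2mm]
-p_\perp b&b^2&0\\
-mb_0&0&b_0^2
\end{pmatrix}.\tag{5}
$$

Row and column 2 are deleted when $b=at$, and row and column 5 are deleted when $b_0=a_0t$. We define matrices $Y$ and $Z$ by

$$
\begin{gathered}
Y'(w)=-W(w)Y(w),\qquad Y(0)=1,\\
Z(w)=-Y(w)\int_0^1\frac{d\xi}{\sqrt\xi}\;Y(\xi w)^{-1}G^TD(\xi w).
\end{gathered}\tag{6}
$$

The matrices $D$, $Y$ and $Z$ are analytic for $|w|<1/\max(|a|,|a_0|)$. For any $f(w)=\sum_nf_nw^n$ analytic in this disk, we introduce the Borel transform

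$$
\mathcal B_\lambda[f](t)=\sum_{n\ge0}\frac{f_n\,t^{2n}}{(\lambda)_n}
=\frac{\Gamma(\lambda)\,|t|^{2-2\lambda}}{2\pi i}\int_{\mathcal H}dq\;e^{qt^2}q^{-\lambda}f(1/q),\tag{7}
$$

where $(\lambda)_n=\Gamma(\lambda+n)/\Gamma(\lambda)$. The series converges for all $t$. The integral form, valid for $t\neq0$, follows term by term from Hankel's formula for $1/\Gamma$. The contour $\mathcal H$ starts and ends at $-\infty$ and encircles the disk $|q|\le\max(|a|,|a_0|)$ counterclockwise.

*For every mass, momentum and time, the exact propagator in the block form $(y,z)$ is*

$$
\boxed{\;R(t,0)=\begin{pmatrix}
\mathcal B_{1/2}[Y]& t\,\mathcal B_1[Z]\\[1mm]
2t\,\mathcal B_{3/2}[DGY]&\mathcal B_1[D(1+wGZ)]
\end{pmatrix}.\;}\tag{8}
$$

To prove this, consider first the initial data $(y_0,0)$ and put

$$
y=\sum_n\frac{y_nt^{2n}}{(1/2)_n},\qquad z=\sum_n\frac{z_nt^{2n+1}}{(1/2)_{n+1}} .
$$

Equation (4) is equivalent to

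$$
(n+1)y_{n+1}=-G^Tz_n,\qquad z_n=Gy_n+Jz_{n-1},\qquad z_{-1}=0 .
$$

The generating functions $\tilde y=\sum y_nw^n$ and $\tilde z=\sum z_nw^n$ thus satisfy $\tilde z=DG\tilde y$ and $\tilde y'=-W\tilde y$. Hence $\tilde y=Yy_0$. Since $(1/2)_{n+1}=\frac12(3/2)_n$, this gives the first column of Eq. (8).

For the data $(0,z_0)$, put $y=\sum y_nt^{2n+1}/n!$ and $z=\sum z_nt^{2n}/n!$. Equation (4) now becomes

$$
(n+\tfrac12)y_n=-G^Tz_n,\qquad z_{n+1}=Gy_n+Jz_n .
$$

Therefore $\tilde z=D(z_0+wG\tilde y)$ and

$$
w\tilde y'+\tfrac12\tilde y=-wW\tilde y-G^TDz_0 .
$$

The substitution $\tilde y=Yv$ gives $wv'+\frac12v=-Y^{-1}G^TDz_0$. Its solution analytic at the origin is the integral in Eq. (6), so $\tilde y=Zz_0$. This gives the second column and completes the proof.

### C. Constant and time-dependent backgrounds

It remains to give $Y$ in each case.

*Constant torsion.* The matrix $W$ is constant and $Y=e^{-wW}$. In particular, the upper left block of Eq. (8) is $\cos(2t\sqrt W)$.

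*Both components linear.* Here $W$ is a scalar and $Y$ is elementary:

$$
Y(w)=\exp\Big[-p_\parallel^2w-\frac{p_\perp^2}{a}\arctan(aw)-\frac{m^2}{a_0}\arctan(a_0w)\Big].\tag{9}
$$

The cases $T^0=0$ or $\vec T=0$ follow by letting the corresponding slope tend to zero.

*Constant $T^0$ and linear $\vec T$.* This is the time-dependent background of Ref. [4]. The matrix $Y$ is $2\times2$. If $mb_0=0$, it is diagonal and elementary. Otherwise each column has the form $\big((h'+b_0^2h)/mb_0,\;h\big)^T$, where

$$
h''+\big(m^2+b_0^2+\phi\big)h'+b_0^2\,\phi\,h=0,\qquad
\phi(w)=p_\parallel^2+\frac{p_\perp^2}{1+a^2w^2}.\tag{10}
$$

This is a confluent Heun equation, with regular singular points at $w=\pm i/a$ and an irregular point of rank one at infinity. Multiplying the equation for $Y$ by $1+a^2w^2$ gives the Taylor coefficients needed in Eq. (7):

$$
(n+1)Y_{n+1}=-W(0)Y_n-a^2(n-1)Y_{n-1}-a^2W(\infty)Y_{n-2},\tag{11}
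$$

with $Y_0=1$ and $Y_n=0$ for $n<0$.

*Linear $T^0$ and constant $\vec T$.* By Eq. (5), $Y$ follows from the previous case through the replacement $(p_\perp,m,a,b_0)\to(m,p_\perp,a_0,b)$.

## III. FLAVOR MIXING AND FLAVOR CHARGES

The flavor fields are $\nu_\ell=\sum_jU_{\ell j}\nu_j$. Here $U$ is the mixing matrix, for any number of families, and $\nu_j$ solves Eq. (1) with mass $m_j$. We work at finite volume. The Fourier components of the fields obey canonical anticommutation relations and evolve as $\nu_j(t)=S_j(t,t_0)\nu_j(t_0)$. Thus

$$
\nu_{\ell'}(t)=\sum_\ell A_{\ell'\ell}\,\nu_\ell(t_0),\qquad
A_{\ell'\ell}=\sum_jc_jS_j(t,t_0),\qquad c_j=U_{\ell'j}U^*_{\ell j}.\tag{12}
$$

Following Refs. [3,4], a neutrino of flavor $\ell$ is the state $d^\dagger|0\rangle_f$. The operator $d=u^\dagger\nu_\ell(t_0)$ annihilates the flavor vacuum at the production time, and $u$ is a unit spinor. In those references $u$ is a positive-energy spinor of the mass associated with $\ell$. We leave it arbitrary.

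The oscillation formula is the expectation value of the flavor charge $Q_{\ell'}(t)=\nu_{\ell'}^\dagger\nu_{\ell'}$, minus its vacuum value. Since $d|0\rangle_f=0$, this difference equals $\{d,[Q_{\ell'}(t),d^\dagger]\}$, which is a number. From $[Q_{\ell'}(t),d^\dagger]=\nu_{\ell'}^\dagger(t)A_{\ell'\ell}u$ we obtain

$$
\mathcal Q_{\ell\to\ell'}(t)=\|A_{\ell'\ell}u\|^2=\sum_{j,k}c_j^*c_kF_{jk},\qquad F_{jk}=u^\dagger S_j^\dagger S_ku .\tag{13}
$$

Expanding $A_{\ell'\ell}u$ in positive- and negative-energy spinors gives the two kinds of squared anticommutators used in Ref. [4], now summed over the final spin. Unitarity gives $\sum_{\ell'}\mathcal Q_{\ell\to\ell'}=1$.

The overlaps $F_{jk}$ follow directly from the rotations $R_j=R(t,0)R(t_0,0)^T$, evaluated at mass $m_j$. In Appendix A we prove the Onishi-type formula [15]

$$
F_{jk}^2=\det\big(1-\Pi+\Pi R_j^TR_k\big),\qquad \Pi_{AB}=\tfrac12\,u^\dagger E_BE_A^\dagger u .\tag{14}
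$$

The square root is unambiguous, because $F_{jk}$ is analytic in $t$ and equals 1 at $t=t_0$.

Equations (8), (13) and (14) are the exact oscillation formulae for all four backgrounds. They involve no approximation in the momentum, the torsion strength or the spin-flip coupling.

## IV. NEUTRINO OSCILLATIONS IN THE TORSION BACKGROUND

### A. Oscillations with constant torsion

To compare with Ref. [4], set $T^0=0$. The operator $K=p_\parallel\rho_3+m\rho_1\sigma_3$ commutes with $\sigma_3$ and $\alpha_1$, and $K^2=p_\parallel^2+m^2$. Since $H=(K+b)\sigma_3+p_\perp\alpha_1$, the energies are the known ones [6],

$$
\pm\sqrt{p_\perp^2+\Big(\sqrt{p_\parallel^2+m^2}\pm b\Big)^2},\tag{15}
$$

with independent signs.

If $p_\parallel=0$, the eigenspaces of $K$ do not depend on the mass. On each of them $H$ is a free two-level Dirac Hamiltonian of mass $m\pm b$. The effective masses $m\pm\frac32T^3$ of Refs. [4,5] are therefore exact for momentum *perpendicular* to the torsion.

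They do not apply to the *parallel* configuration, for which they were stated. If $p_\perp=0$, then $\sigma_3$ commutes with $H$, and the spatial torsion multiplies every $S_j$ by the same unitary factor $\exp(-i\sigma_3\int b\,dt)$. This factor cancels in Eq. (13). A spatial torsion parallel to the momentum thus has no effect on the oscillations of a given initial spinor, whatever its time dependence.

### B. Oscillations with time-dependent torsion

The formulae simplify for a sweep $b=at$, $b_0=a_0t$ that runs from $-t$ to $t$. In this case $H(-t)=H(t)^\tau$, so

$$
\frac{d}{dt}S(t,-t)=-iH(t)\,S(t,-t)-iS(t,-t)\,H(t)^\tau .
$$

This is the equation obeyed by $M$, with initial value $E_0$. Hence the Dirac propagator is linear in a single column of $R$:

$$
S(t,-t)=\sum_{A=0}^5X_A(t)E_A,\qquad X_A(t)=R_{A0}(t,0).\tag{16}
$$

By Eqs. (7)–(9), for $t>0$ its components are single integrals of elementary functions:

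$$
\begin{pmatrix}X_0\\X_3\\X_1+iX_2\\X_4+iX_5\end{pmatrix}
=\frac{\sqrt\pi}{2\pi i}\int_{\mathcal H}\frac{dq}{\sqrt q}\;e^{qt^2}\,Y(1/q)
\begin{pmatrix}t\\p_\parallel/q\\p_\perp/(q-ia)\\m/(q-ia_0)\end{pmatrix}.\tag{17}
$$

Let $u$ have chirality $\chi=\pm1$ and spin $s=\pm1$ along the torsion axis. If $a,a_0\neq0$ and $|a|\ne|a_0|$, these four spinors are the limits of the eigenvectors of $H(-t)$ at large $t$, for every mass. According to Eq. (16), $u$ can remain unchanged, flip its spin, or flip its chirality. The double flip is absent, as found for this Hamiltonian in Ref. [10]. Denoting by $X^j$ the vector for mass $m_j$, we have at all times

$$
\mathcal Q_{\ell\to\ell'}=\Big|\sum_jc_j(X_0^j-i\chi sX_3^j)\Big|^2+\Big|\sum_jc_j(X_1^j+isX_2^j)\Big|^2+\Big|\sum_jc_j(X_4^j+i\chi X_5^j)\Big|^2 .\tag{18}
$$

The late-time behavior can be given in closed form. We take $a,a_0>0$ and $a\ne a_0$. Reversing the sign of $a$ or of $a_0$ only reverses $X_2$ or $X_5$, respectively. Define

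$$
\begin{gathered}
\kappa=\frac{p_\perp^2}{2a},\qquad\kappa_j=\frac{m_j^2}{2a_0},\qquad P=e^{-2\pi\kappa},\qquad P_j=e^{-2\pi\kappa_j},\\
L=\ln\Big|\frac{a+a_0}{a-a_0}\Big|,\qquad
\varphi_j(t)=\kappa_j\ln(2a_0t^2)-\arg\Gamma(1+i\kappa_j).
\end{gathered}\tag{19}
$$

In Appendix B we show that, at fixed parameters and up to errors $O(t^{-1/2})$,

$$
\begin{aligned}
X_0^j+iX_3^j&=\sqrt{PP_j}\;e^{2ip_\parallel t},\\
X_1^j+iX_2^j&=\sqrt{1-P}\;e^{i\Theta+i\kappa_jL}\times\begin{cases}1,&a>a_0,\\ \sqrt{P_j},&a<a_0,\end{cases}\\
X_4^j+iX_5^j&=\sqrt{1-P_j}\;e^{i\Theta_0+i\varphi_j}\times\begin{cases}\sqrt P,&a>a_0,\\ 1,&a<a_0.\end{cases}
\end{aligned}\tag{20}
$$

The phases $\Theta(t)$ and $\Theta_0(t)$ do not depend on the mass. The squared moduli in Eq. (20) sum to one and reproduce the probabilities of Refs. [10,11], which checks the calculation.

Inserting Eq. (20) into Eq. (18), we find for a **spacelike slope**, $a>a_0$,

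$$
\begin{aligned}
\mathcal Q_{\ell\to\ell'}={}&P\,\Big|\sum_jc_j\sqrt{P_j}\Big|^2+(1-P)\Big|\sum_jc_je^{is\kappa_jL}\Big|^2\\
&+P\,\Big|\sum_jc_j\sqrt{1-P_j}\,e^{i\chi\varphi_j(t)}\Big|^2+O(t^{-1/2}).
\end{aligned}\tag{21}
$$

For a **timelike slope**, $a<a_0$,

$$
\begin{aligned}
\mathcal Q_{\ell\to\ell'}={}&P\,\Big|\sum_jc_j\sqrt{P_j}\Big|^2+(1-P)\Big|\sum_jc_j\sqrt{P_j}\,e^{is\kappa_jL}\Big|^2\\
&+\Big|\sum_jc_j\sqrt{1-P_j}\,e^{i\chi\varphi_j(t)}\Big|^2+O(t^{-1/2}).
\end{aligned}\tag{22}
$$

Neither limit depends on $p_\parallel$. For $p_\perp=0$ the two formulae coincide and are independent of $a$, as Section IV A requires. For a timelike slope, oscillations in $\ln t$ persist for every transverse momentum.

For a spacelike slope the behavior is different. The initial positive-energy states have $s=-1$, and the spin-flip channel is the one that ends at positive energy. It dominates when $p_\perp^2\gg a$. Up to an error of at most $P$, the late-time conversion is then

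$$
\mathcal Q_{\ell\to\ell'}\simeq\Big|\sum_jU_{\ell'j}U^*_{\ell j}\exp\Big(-i\,\frac{m_j^2}{a_0}\,\mathrm{artanh}\frac{a_0}{a}\Big)\Big|^2 .\tag{23}
$$

This is a Pontecorvo formula whose phase depends on neither the momentum nor the duration of the sweep. It is set by $a_0$ and by the rapidity of the slope four-vector.

### C. Oscillations with strong torsion

In this subsection the time dependence of the torsion need not be linear. Let $\omega=(\vec p^{\,2}+\max_jm_j^2)^{1/2}$ and $\Delta m=\max_{j,k}|m_j-m_k|$. For a smooth function $f$ with $|f|$ positive and nondecreasing on $[t_0,t]$, define

$$
\eta[f]=\frac1{|f(t_0)|}+\omega\int_{t_0}^t\frac{dt'}{|f(t')|}.
$$

For a ramp $f=at$ with $a>0$ starting at $t_0=0$, and $t\ge a^{-1/2}$, define instead

$$
\eta[f]=\frac{2}{\sqrt a}+\frac\omega a\ln(\sqrt a\,t).
$$

At fixed $t$, $\eta$ tends to zero as the strength of $f$ grows. In Appendix C we prove

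$$
\sqrt{\mathcal Q_{\ell\to\ell'}}\le\Delta m\;\eta[b_0]\qquad(\ell\ne\ell',\ \text{any } b(t)),\tag{24}
$$

$$
\Big|\sqrt{\mathcal Q_{\ell\to\ell'}}-\sqrt{\mathcal Q^{\parallel}_{\ell\to\ell'}}\Big|\le p_\perp\,\eta[b]\qquad(\text{any } b_0(t)).\tag{25}
$$

Here $\mathcal Q^\parallel$ is Eq. (13) evaluated with the same $u$, $p_\parallel$ and $b_0$, but with $p_\perp=0$ and $\vec T=0$.

Equation (24) shows that a large $T^0$ freezes flavor. Equation (25) shows that a large $\vec T$ does not, contrary to the conclusion of Refs. [4,5]. It only eliminates the transverse momentum. For example, take two flavors with mixing angle $\theta$, $T^0=0$ and $\vec p\perp\vec T$. For strong constant torsion, or for a steep ramp,

$$
\mathcal Q_{e\to\mu}\longrightarrow\sin^22\theta\,\sin^2\frac{(m_2-m_1)(t-t_0)}2\tag{26}
$$

for every $u$. The amplitude is unsuppressed. The frequency exceeds the vacuum value $\omega_2-\omega_1$ by the factor $(\omega_1+\omega_2)/(m_1+m_2)$, where $\omega_j=(\vec p^{\,2}+m_j^2)^{1/2}$.

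If spin flip is neglected, as in Ref. [4], the ramp enters only through a phase common to all masses, and this change of frequency is missed entirely.

## V. CP VIOLATION

The Hamiltonian satisfies $\rho_2\sigma_2H(\vec p)^*\rho_2\sigma_2=-H(-\vec p)$. The antineutrino conjugate to the state of Section III is created by $v^\dagger\nu_\ell(-\vec p,t_0)$, with $v=\rho_2\sigma_2u^*$. The argument leading to Eq. (13) gives its flavor charge as $-\|\sum_jc_j^*S_ju\|^2$.

As in Ref. [4], the CP asymmetry is the sum of the neutrino and antineutrino charges:

$$
\Delta_{CP}^{\ell\ell'}=-4\sum_{j<k}\mathrm{Im}(c_j^*c_k)\,\mathrm{Im}F_{jk}.
$$

For three families and the channel $e\to\mu$, the quantities $\mathrm{Im}(c_1^*c_2)$, $\mathrm{Im}(c_2^*c_3)$ and $\mathrm{Im}(c_3^*c_1)$ all equal the Jarlskog invariant $J_{CP}$. Therefore

$$
\Delta^{e\mu}_{CP}=-4J_{CP}\,\mathrm{Im}\,(F_{12}+F_{23}+F_{31}),\tag{27}
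$$

with $F_{jk}$ given exactly by Eq. (14). Torsion changes the asymmetry but cannot generate one when $J_{CP}=0$.

For the spacelike sweep, Eq. (20) gives, up to $O(t^{-1/2})$,

$$
\mathrm{Im}F_{jk}=s\,(1-P)\sin[(\kappa_k-\kappa_j)L]+\chi\,P\sqrt{(1-P_j)(1-P_k)}\,\sin(\varphi_k-\varphi_j).\tag{28}
$$

For the timelike sweep, the first term is multiplied by $\sqrt{P_jP_k}$ and the factor $P$ in the second term is absent. The spin-flip channel thus contributes a time-independent CP asymmetry.

## VI. CONCLUSIONS

We have obtained exact field-theoretical oscillation formulae in torsion backgrounds whose time component and spatial part are each constant or proportional to time. They hold for every direction of the momentum and include the spin-flip transitions left open in Refs. [4,5].

Spin flip changes the results qualitatively. A spatial torsion affects oscillations only when the momentum has a transverse component, and a strong one can increase their frequency. A strong time component suppresses them. Under a linear sweep, the late-time conversion depends on whether the slope is spacelike or timelike.

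We have assumed a flat metric and a homogeneous, flavor-independent, external torsion of fixed spatial direction. A general affine dependence $T^\mu=T^\mu(0)+t\,\dot T^\mu$ is not covered. Laboratory bounds on torsion [16] lie far below the neutrino mass scale, so any application would require an astrophysical or cosmological source, which we have not modelled.

## APPENDIX A: THE OVERLAP FORMULA

The matrix $C$ is antisymmetric and $E_A^\tau=E_A$. Hence the six matrices $E_AC$ are antisymmetric, and they form a basis of $\wedge^2\mathbb C^4$. For $V\in SU(4)$ we have

$$
(VMV^\tau)C=V(MC)V^T .
$$

The matrix $R_V$ of the map $M\mapsto VMV^\tau$ is therefore $\wedge^2V$ in this basis. It determines $V$ up to a sign.

Choose an orthonormal basis $u_1=u,u_2,u_3,u_4$. The orthogonal projector onto the span of $u_1\wedge u_n$, $n=2,3,4$, acts as

$$
M\mapsto uu^\dagger M+M(uu^\dagger)^\tau .
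$$

Using $\mathrm{tr}(E_A^\dagger E_B)=4\delta_{AB}$ and $\mathrm{tr}\,N^\tau=\mathrm{tr}\,N$, one finds that its matrix is the $\Pi$ of Eq. (14).

The matrix $1-\Pi+\Pi R_V$ is block triangular. Its determinant is that of the compression of $\wedge^2V$ to the range of $\Pi$:

$$
\det_{n,n'=2,3,4}\big(V_{11}V_{nn'}-V_{n1}V_{1n'}\big)=V_{11}^2\det V=V_{11}^2 .
$$

The first equality is the Schur complement identity, extended to $V_{11}=0$ by continuity. Taking $V=S_j^\dagger S_k$, for which $R_V=R_j^TR_k$, proves Eq. (14).

## APPENDIX B: LATE-TIME AMPLITUDES

Equation (9) can be written as $Y(1/q)=e^{-p_\parallel^2/q}g(q)$, with

$$
g(q)=(q+ia)^{i\kappa}(q-ia)^{-i\kappa}(q+ia_0)^{i\kappa_j}(q-ia_0)^{-i\kappa_j}.
$$

We use principal branches, so that all cuts run horizontally to the left, and take $\mathcal H$ to enclose them. The contour in Eq. (17) then collapses to five loops, around the cuts ending at $0$, $\pm ia$ and $\pm ia_0$.

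*Loops around $q_*\neq0$.* The integrand has the form $e^{qt^2}(q-q_*)^{-\lambda}k(q)$, with $k$ analytic and bounded near the cut. Setting $q=q_*+q'/t^2$ and using Hankel's formula, the loop integral divided by $2\pi i$ is

$$
e^{q_*t^2}\,t^{2\lambda-2}\Big[\frac{k(q_*)}{\Gamma(\lambda)}+O(t^{-2})\Big].
$$

One has $\mathrm{Re}\,\lambda=0$, except at $q_*=ia$ in $X_1+iX_2$ and at $q_*=ia_0$ in $X_4+iX_5$. All other such loops therefore contribute $O(t^{-1})$, even with the factor $t$ in $X_0$.

At $q_*=ia$ we have $\lambda=1+i\kappa$, and the leading contribution to $X_1+iX_2$ is

$$
\frac{\sqrt\pi\,p_\perp}{\sqrt{ia}}\;e^{iat^2+ip_\parallel^2/a}\;\frac{(2iat^2)^{i\kappa}}{\Gamma(1+i\kappa)}\;\frac{[i(a+a_0)]^{i\kappa_j}}{[i(a-a_0)]^{i\kappa_j}} .
$$

The last ratio equals $e^{i\kappa_jL}$ for $a>a_0$ and $e^{-\pi\kappa_j}e^{i\kappa_jL}$ for $a<a_0$. Since $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$, the remaining factors have modulus $\sqrt{1-P}$. This is the second line of Eq. (20), with

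$$
\Theta=at^2+\kappa\ln(2at^2)-\arg\Gamma(1+i\kappa)+\frac{p_\parallel^2}{a}-\frac\pi4 .
$$

The exchange $(p_\perp,a)\leftrightarrow(m_j,a_0)$ gives the third line, with

$$
\Theta_0=a_0t^2+\kappa L+\frac{p_\parallel^2}{a_0}-\frac\pi4 .
$$

*Loop around the origin.* Take a circle of radius $r=|p_\parallel|/t+1/t^2$, joined to the two sides of the negative axis. Since $0\le rt^2-p_\parallel^2/r\le2$, the factor $e^{qt^2-p_\parallel^2/q}$ is bounded by $e^2$ on the circle and by $e^{-(|q|-r)t^2}$ on the rays. A remaining factor of size $O(|q|^{\pm1/2})$ therefore integrates to $O(r^{1\pm1/2})$.

It follows that this loop contributes $O(t^{-1/2})$ to $X_1,X_2,X_4,X_5$. The function $g$ is analytic and bounded in a strip around the real axis, with $g(0)=\sqrt{PP_j}$. Replacing $g$ by $g(0)$ thus changes $X_0$ and $X_3$ by $O(t^{-1/2})$. The integrals that remain are those for $Y=e^{-p_\parallel^2w}$, and the series in Eq. (7) gives $\cos2p_\parallel t$ and $\sin2p_\parallel t$. This proves the first line of Eq. (20).

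## APPENDIX C: BOUNDS FOR STRONG TORSION

Let $H$ and $H'=H+\epsilon\alpha$ be two Hamiltonians of the form (2) with the same torsion, where

$$
(\alpha,\tilde\alpha,f)=(\alpha_1,\alpha_2,b)\qquad\text{or}\qquad(\alpha,\tilde\alpha,f)=(\alpha_4,\alpha_5,b_0).
$$

In both cases $\tilde\alpha$ anticommutes with the torsion-free parts $H^0$ and $H'^0$, and $[B,\tilde\alpha]=-2if\alpha$. The propagators $S$ and $S'$ therefore satisfy

$$
S^\dagger S'-1=-i\epsilon\int_{t_0}^tS^\dagger\alpha S'\,dt',\qquad
2f\,S^\dagger\alpha S'=\frac{d}{dt}\big(S^\dagger\tilde\alpha S'\big)-iS^\dagger(H^0+H'^0)\tilde\alpha S' .
$$

Insert the second identity into the first and integrate the derivative by parts. Because $|f|$ is nondecreasing, the boundary terms and the total variation of $1/(2f)$ add up to $1/|f(t_0)|$. Moreover, $\|H^0+H'^0\|\le2\omega$. Hence

$$
\|S'-S\|\le|\epsilon|\,\eta[f].
$$

For a ramp starting at zero, use the trivial bound $|\epsilon|\,a^{-1/2}$ on $[0,a^{-1/2}]$ and the above estimate afterwards. This gives the second definition of $\eta$.

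Finally, $\sum_j|c_j|\le1$ by the Cauchy–Schwarz inequality. For $\ell\ne\ell'$ one has $\sum_jc_j=0$, so $A_{\ell'\ell}=\sum_jc_j(S_j-S_1)$. The choice $\alpha=\alpha_4$, $\epsilon=m_j-m_1$ then gives Eq. (24).

The choice $\alpha=\alpha_1$, $\epsilon=p_\perp$ compares each $S_j$ with the propagator at $p_\perp=0$. For the latter, the spatial torsion cancels from Eq. (13), as shown in Section IV A. This gives Eq. (25).
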